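\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=30mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Periodic point free distal homeomorphisms]{A short proof of the structure theorem for periodic point free distal homeomorphisms on the annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shi, Xu, and Yu proved that if a distal homeomorphism of a closed annulus preserves each boundary circle and has no periodic point, then the annulus splits continuously into nested invariant circles with one irrational rotation number. We give a short proof of this theorem by showing directly that every orbit closure is an essential circle. The proof needs no prime ends, no dimension theory, and no Poincar\'e--Birkhoff theorem.
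\end{abstract}

\maketitle

\section{Introduction}

A surface homeomorphism whose orbits all return in a sufficiently regular way tends to resemble a rotation. Montgomery \cite{M37} showed that on a connected manifold pointwise periodicity forces periodicity. The equicontinuous homeomorphisms were classified by Foland \cite{Fo65} on the disk and by Ritter \cite{R78} on the sphere and the annulus. Mason \cite{Ma75} studied sphere homeomorphisms all of whose orbit closures are minimal.
\medskip

Distality lies between Mason's condition and equicontinuity. By Furstenberg's theorem \cite{Fu63}, a minimal distal system is built from a point by isometric extensions. For distal maps of the annulus, Shi, Xu, and Yu \cite{SXY} obtained the following result.

\begin{thm}\label{main}
Suppose that $g$ is a distal homeomorphism of a closed annulus $A\subset\mathbb R^2$, that $g$ maps each boundary circle to itself, and that $g$ has no periodic point. Then $A$ admits a continuous decomposition into $g$-invariant circles. The open disks bounded by these circles are linearly ordered by inclusion, and $g$ has the same irrational rotation number on all of the circles.
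\end{thm}

They later showed that $g$ need not be conjugate to a rigid rotation \cite{SXY2}.
\medskip

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{SXY}. It first locates an invariant circle in the boundary of an invariant disk. This step uses prime ends, a theorem of Cartwright and Littlewood, Moore's decomposition theorem, the dimension formula that Rees \cite{Rees77} derived from Furstenberg's theory, an equicontinuity criterion of Bronstein, and Bing's theorem that solenoids are not planar. The annulus is then filled with circles by a Baire argument and a maximal chain, and the rotation numbers are compared by Franks' version of the Poincar\'e--Birkhoff theorem.
\medskip

We avoid these steps by working with an arbitrary minimal set $M$ in the universal cover. An integer valued continuous function is eventually periodic along a distal orbit; together with Brouwer's theorem, this makes $M$ the common boundary of an inner and an outer domain. Lifting a curve through the Furstenberg tower, we find a line in the preimage of $M$ which runs along the whole covering strip. This line separates the preimages of the two domains, so it is the entire preimage of $M$. Hence $M$ is a circle. The tools are the classical theorems recalled in Section 2. Of these, only the theorems of Eilenberg and Gleason are not already invoked in \cite{SXY}, directly or through \cite{Rees77}.
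\medskip

Several ideas are borrowed. The radial extension of $g$ and the use of Brouwer's theorem to exclude periodic disks come from \cite{SXY}. Studying a minimal set through its complementary domains is the approach of \cite{JKP, PX}. Refining the Furstenberg tower into fibre bundles is the method of Rees \cite{Rees77}. Lemma \ref{periodic} is a standard argument of symbolic dynamics going back to Morse and Hedlund \cite{MH38}. The proof that $k\neq0$ in Proposition \ref{circle} is the argument by which Furstenberg \cite{Fu63} excluded minimal distal homeomorphisms of simply connected spaces.
\medskip

Section 2 collects the quoted results. Section 3 constructs the curve. In Section 4 we determine the complement of a minimal set, and in Section 5 we show that the minimal set is a circle. Section 6 deduces Theorem \ref{main}.

\section{Preliminaries}

\subsection{Recurrence and distality}

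A {\it system} $(X,f)$ is a homeomorphism $f$ of a compact metric space $(X,d)$. It is {\it distal} if $\inf_{n\in\mathbb Z}d(f^n(x),f^n(y))>0$ whenever $x\neq y$. In that case $f\times f$ and the powers of $f$ are also distal. A {\it minimal set} is a nonempty closed invariant set in which every orbit is dense. A point $x$ is {\it recurrent} if $f^{n_j}(x)\to x$ for some $n_j\to+\infty$.

\begin{thm}[Ellis {\cite{El58}}; see also {\cite[Chap.~5]{A88}}]\label{ellis}
In a distal system every orbit closure is minimal. In particular, the minimal sets partition the space, and every point is recurrent for both $f$ and $f^{-1}$.
\end{thm}

\subsection{Plane topology}

A {\it circle} is a simple closed curve, and an {\it open disk} is a space homeomorphic to $\mathbb C$. A partition of a compact metric space $X$ into closed sets is a {\it continuous decomposition} if the member containing $x$ depends continuously on $x$ in the Hausdorff metric. Recall that the nonempty closed subsets of $X$ form a compact space in this metric.

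\begin{thm}[Brouwer; see {\cite{Fa87}}]\label{brouwer}
If an orientation preserving homeomorphism of an open disk has a recurrent point, then it has a fixed point.
\end{thm}

The theorem applies whenever some forward orbit has compact closure, since its $\omega$-limit set then contains a compact minimal set.
\medskip

Write $E(w)=\exp(2\pi iw)$. By a {\it logarithm} on a compact set $X\subset\mathbb C\setminus\{0\}$ we mean a continuous map $s:X\to\mathbb C$ with $E(s(z))=z$. A logarithm exists if $0$ lies in the unbounded component of $\mathbb C\setminus X$. Indeed, $X$ then misses a simple polygonal ray from $0$ to $\infty$, and the complement of that ray is simply connected.
\medskip

We also need the following special case of Eilenberg's description of the zero free functions on a plane compact set (see \cite{Ei36} or \cite[Chap.~IV]{Bu79}).

\begin{thm}[Eilenberg]\label{eilenberg}
Let $X\subset\mathbb C$ be compact. Suppose that $\mathbb C\setminus X$ has exactly one bounded component, and that this component contains $0$. Then every continuous $\phi:X\to\mathbb C\setminus\{0\}$ has the form $\phi(z)=z^kE(\psi(z))$, with $k\in\mathbb Z$ and $\psi:X\to\mathbb C$ continuous.
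\end{thm}

\subsection{Compact groups and minimal distal systems}

All group actions below are continuous. By the Peter--Weyl theorem, a compact metrizable group $K$ has closed normal subgroups $K=N_0\supset N_1\supset\cdots$ with trivial intersection such that each $K/N_j$ is a Lie group.

\begin{thm}[Gleason; see {\cite[Theorem II.5.8]{Br72}}]\label{gleason}
If a compact Lie group acts freely on a compact metric space, then the orbit map is a locally trivial fibre bundle.
\end{thm}

A factor map between minimal systems is an {\it isometric extension} if it can be written as the natural map $W/H\to W/K$. Here $W$ is a system, $K$ is a compact metrizable group acting freely on $W$ and commuting with the dynamics, and $H$ is a closed subgroup of $K$ (see \cite[Chap.~1]{Gl03}). Furstenberg's original definition uses an invariant metric on the fibres. To pass to the present form, one takes for $K$ the isometry group of a fixed fibre, and for $W$ the space of isometries of that fibre onto arbitrary fibres.

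\begin{thm}[Furstenberg {\cite{Fu63}}; see also {\cite[Chap.~7]{A88}}]\label{furstenberg}
Let $X$ be a minimal distal system with more than one point. There are an ordinal $\eta\geq1$ and factors $X_\xi$ $(1\leq\xi\leq\eta)$ of $X$, with compatible factor maps $X_\xi\to X_\zeta$ for $\zeta<\xi$, such that $X_\eta=X$ and:
\begin{enumerate}
\item $X_1$ is a rotation of a nontrivial compact abelian group;
\item $X_{\xi+1}\to X_\xi$ is an isometric extension for each $\xi<\eta$;
\item $X_\xi$ is the inverse limit of $(X_\zeta)_{\zeta<\xi}$ when $\xi$ is a limit ordinal.
\end{enumerate}
\end{thm}

\section{Existence of a curve over a circle factor}

\begin{lem}\label{lift}
Let a compact metrizable group $K$ act freely on a compact metric space $W$. Then every continuous map $\mathbb R\to W/K$ lifts to a continuous map $\mathbb R\to W$.
\end{lem}

\begin{proof}
Take subgroups $N_j$ as in Section 2.3. The compact Lie group $N_j/N_{j+1}$ acts freely on $W/N_{j+1}$ with quotient $W/N_j$. By Theorem \ref{gleason}, $W/N_{j+1}\to W/N_j$ is a fibre bundle, so the given curve lifts successively to $W/N_1, W/N_2,\ldots$. These lifts define a curve in $\varprojlim W/N_j=W$.
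\end{proof}

\begin{prop}\label{curve}
Let $(X,f)$ be a minimal distal system, where $X$ is connected and has more than one point. Then there are $\lambda\in\mathbb S^1$ and continuous maps $\phi:X\to\mathbb S^1$ and $c:\mathbb R\to X$ such that
\[
\phi\circ f=\lambda\phi\qquad\text{and}\qquad\phi(c(t))=E(t)\quad\text{for all }t\in\mathbb R.
\]
\end{prop}

\begin{proof}
Take the factors $X_\xi$ of Theorem \ref{furstenberg} and a nontrivial character $\chi$ of the group $X_1$. Let $\phi$ be the factor map $X\to X_1$ followed by $\chi$. Since $f$ induces a rotation on $X_1$, we have $\phi\circ f=\lambda\phi$ for some $\lambda$.

As $X_1$ is connected, $\chi$ is onto and identifies $X_1/\ker\chi$ with $\mathbb S^1$. So Lemma \ref{lift} gives $c_1:\mathbb R\to X_1$ with $\chi(c_1(t))=E(t)$. We define compatible curves $c_\xi:\mathbb R\to X_\xi$ by transfinite induction. At a successor step $W/H\to W/K$, lift the curve to $W$ by Lemma \ref{lift} and project it to $W/H$. At a limit step, the curves already chosen define a curve in the inverse limit. Put $c=c_\eta$.
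\end{proof}

\section{Nonexistence of a logarithm on a minimal set}

\begin{lem}\label{periodic}
Let $(X,f)$ be distal and let $m:X\to\mathbb Z$ be continuous. Then the sequence $(m(f^n(x)))_{n\geq0}$ is eventually periodic for every $x\in X$.
\end{lem}

\begin{proof}
There is an $N$ such that $m(x)=m(y)$ whenever $m(f^{-j}(x))=m(f^{-j}(y))$ for $1\leq j\leq N$. Otherwise compactness gives a pair $(x,y)$ with $m(x)\neq m(y)$ and $m(f^{-j}(x))=m(f^{-j}(y))$ for all $j\geq1$. Such a pair is not recurrent for $(f\times f)^{-1}$, contrary to Theorem \ref{ellis}. Thus each term of the sequence is determined by the $N$ preceding terms. Since $m$ takes finitely many values, the lemma follows.
\end{proof}

From now on, $A$ and $g$ are as in Theorem \ref{main}. By the Schoenflies theorem we may take $A=\{z\in\mathbb C:1\leq|z|\leq2\}$. Extend $g$ to a homeomorphism $f$ of $\mathbb C$ by setting
\[
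f(rz)=rg(z)\qquad\text{if }|z|=1,\ 0\leq r\leq1,\quad\text{or if }|z|=2,\ r\geq1.
\]
Having no fixed point on the unit circle, $g$ preserves its orientation, and so $f$ preserves the orientation of the plane. The only periodic point of $f$ is $0$. By Theorem \ref{ellis} applied to $g^n$, every point of $\mathbb C$ is recurrent for $f^n$, for each $n\geq1$. Fix a lift of $f|_{\mathbb C\setminus\{0\}}$. This is an orientation preserving homeomorphism $F$ of $\mathbb C$ with
\[
E\circ F=f\circ E\qquad\text{and}\qquad F(w+1)=F(w)+1.
\]

\begin{prop}\label{no-log}
There is no logarithm on a minimal set $M$ of $g$.
\end{prop}

\begin{proof}
Suppose that $s$ is one. Then $m(z)=F(s(z))-s(f(z))$ is a continuous integer valued function on $M$, and by induction
\[
F^n(s(z))=s(f^n(z))+\sum_{j=0}^{n-1}m(f^j(z)).
\]
By Lemma \ref{periodic}, we can choose $z\in M$ for which $(m(f^j(z)))_{j\geq0}$ is periodic. Let $q$ be its period and $p$ the sum over one period, and put $G(w)=F^q(w)-p$. Then $G^n(s(z))=s(f^{nq}(z))$ stays in the compact set $s(M)$ for all $n\geq0$. By Theorem \ref{brouwer}, $G$ has a fixed point $w$. So $E(w)\neq0$ is a periodic point of $f$, a contradiction.
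\end{proof}

\begin{cor}\label{two-sides}
Every minimal set $M$ of $g$ is connected. Its complement consists of exactly two components, a bounded one $U$ containing $0$ and an unbounded one $V$, and $\partial U=\partial V=M$.
\end{cor}

\begin{proof}
Let $U$ be the component of $\mathbb C\setminus M$ containing $0$, and let $V$ be the unbounded component. By Proposition \ref{no-log}, $U\neq V$. Both are $f$-invariant, so $\partial U$ and $\partial V$ are nonempty closed invariant subsets of $M$. Hence $\partial U=\partial V=M$.

Let $M'$ be a proper closed subset of $M$, and take $z\in M\setminus M'$. The connected set $U\cup\{z\}\cup V$ misses $M'$, so there is a logarithm on $M'$. If $M$ were the disjoint union of two proper closed subsets, there would be a logarithm on $M$. Thus $M$ is connected.

It follows that any further component $\Omega$ of $\mathbb C\setminus M$ is an open disk. By recurrence, $f^n(\Omega)=\Omega$ for some $n\geq1$. Theorem \ref{brouwer} then gives a fixed point of $f^n$ in $\Omega$, which is impossible because $0\notin\Omega$.
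\end{proof}

\section{Existence of an invariant circle through every point}

\begin{prop}\label{circle}
Every minimal set $M$ of $g$ is a circle surrounding $0$.
\end{prop}

\begin{proof}
Let $U$ and $V$ be as in Corollary \ref{two-sides}. Since $M$ is connected and is not a point, Proposition \ref{curve} provides $\lambda$, $\phi$, and $c$ for $(M,g|_M)$. By Theorem \ref{eilenberg},
\[
\phi(z)=z^kE(\psi(z))\qquad(z\in M)
\]
for some integer $k$ and some continuous $\psi:M\to\mathbb C$.

We first show that $k\neq0$. If $k=0$, then $\psi\circ g-\psi$ takes values in the discrete set $E^{-1}(\lambda)$, so it is constant on the connected set $M$. The constant is $0$, as $\psi$ is bounded. By minimality $\psi$ is constant, and so is $\phi$. But $\phi$ is onto.
\medskip

Put $\widetilde M=E^{-1}(M)$ and
\[
h(w)=kw+\psi(E(w))\qquad(w\in\widetilde M).
\]
Then $E\circ h=\phi\circ E$, so $h$ is real valued. Lift $c$ to a curve $\tilde c:\mathbb R\to\widetilde M$. The continuous function $h(\tilde c(t))-t$ is integer valued, hence constant. After shifting the parameter we have
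\begin{equation}\label{section}
h(\tilde c(t))=t\qquad(t\in\mathbb R).
\end{equation}
In particular, $\tilde c(t)-t/k$ is bounded. Thus $L=\tilde c(\mathbb R)$ is closed, and $\tilde c$ runs from one end of the horizontal strip $E^{-1}(A)$ to the other. A path crossing a rectangle from top to bottom meets every path crossing it from left to right. Therefore $L$ separates the two open half-planes which form the complement of the strip.
\medskip

The set $\widetilde U=E^{-1}(U)$ contains one of these half-planes. It is connected, since every point of $U\setminus\{0\}$ can be joined to $\{0<|z|<1\}$ by a path in $U\setminus\{0\}$, and such paths lift. Likewise $\widetilde V=E^{-1}(V)$ is connected and contains the other half-plane. Now take any $w\in\widetilde M$. As $\partial U=\partial V=M$ and $E$ is a local homeomorphism, $w$ lies in the closures of both $\widetilde U$ and $\widetilde V$. Hence $\widetilde U\cup\{w\}\cup\widetilde V$ is connected and must meet $L$. Since $L\subset\widetilde M$, this means that $w\in L$.

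So $L=\widetilde M$, and by \eqref{section} the map $h:\widetilde M\to\mathbb R$ is a homeomorphism with inverse $\tilde c$. Since $h(w+1)=h(w)+k$, it induces a homeomorphism of $M=\widetilde M/\mathbb Z$ onto $\mathbb R/k\mathbb Z$. Thus $M$ is a circle, and it surrounds $0$ because $0\in U$.
\end{proof}

\section{A decomposition of the annulus into minimal circles}

Let $\mathcal P$ be the family of all minimal sets of $g$. By Theorem \ref{ellis} and Proposition \ref{circle}, it is a partition of $A$ into invariant circles surrounding $0$. Denote by $C_x$ the member containing $x$, and by $D(C)$ the open disk bounded by $C$. Two disjoint circles surrounding a common point are nested, by the Jordan curve theorem. So the disks $D(C)$, $C\in\mathcal P$, are linearly ordered by inclusion. Two assertions remain.
\medskip

\noindent{\bf Claim A.} The decomposition $\mathcal P$ is continuous.

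\begin{proof}[Proof of Claim A]
By compactness, it suffices to show that if $x_n\to x$ and $C_{x_n}\to Y$ in the Hausdorff metric, then $Y=C_x$. The set $Y$ is closed and invariant and contains $x$, so $C_x\subset Y$. Suppose that $y\in Y\setminus C_x$. Choose a point $z$ strictly between the nested circles $C_x$ and $C_y$. Then $z\in A$, and $C_z$ is nested between $C_x$ and $C_y$, so it separates $x$ from $y$. For large $n$, the circle $C_{x_n}$ has points on both sides of $C_z$. It therefore meets $C_z$ without being equal to it, a contradiction.
\end{proof}

\noindent{\bf Claim B.} With every $C\in\mathcal P$ oriented counterclockwise, the maps $g|_C$ have the same rotation number, and it is irrational.

\begin{proof}[Proof of Claim B]
Define continuous functions $\delta_n:A\to\mathbb R$ by
\[
\delta_n(E(w))=\frac1n\operatorname{Re}\,(F^n(w)-w).
\]
A circle $C\in\mathcal P$ winds once around $0$, so a parametrization of $C$ lifts to a homeomorphism $\gamma:\mathbb R\to E^{-1}(C)$ with $\gamma(t+1)=\gamma(t)+1$. Then $\gamma^{-1}F\gamma$ is a lift of $g|_C$, and $\gamma(t)-t$ is bounded. By Poincar\'e's theory, $\delta_n$ converges uniformly on $C$ to a constant $\rho(C)$, whose class modulo $1$ is the rotation number of $g|_C$. This constant is irrational, because $g$ has no periodic point.

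Fix $x\in A$ and $\epsilon>0$. Choose $n$ such that the open subset $\{|\delta_n-\rho(C_x)|<\epsilon\}$ of $A$ contains $C_x$. By Claim A, it also contains $C_y$ for all $y$ near $x$. Letting $l\to\infty$ in the identity
\[
\delta_{nl}(y)=\frac1l\sum_{j=0}^{l-1}\delta_n(g^{jn}(y)),
\]
we get $|\rho(C_y)-\rho(C_x)|\leq\epsilon$ for these $y$. So $x\mapsto\rho(C_x)$ is a continuous function on the connected space $A$. As it takes only irrational values, it is constant.
\end{proof}

This proves Theorem \ref{main}.

\end{document}
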